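\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\check{H}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Magnitude homology and homotopy groups]{Magnitude homology of metric spaces and homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Menger, a proper metric space with vanishing first
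magnitude homology is geodesic, and hence path connected.
We extend this connectedness statement to all degrees.

Assume that the closed intervals of the space are convex, as they are
in every subset of $L^1$. We prove that if the magnitude homology
vanishes in degrees $1,\dots,k$, then the space is $(k-1)$-connected.
If the space is also compact, every $k$-dimensional hole is carried by
an interval which has an isometric antipodal map and the weak homotopy
type of $S^k$, and the diameter of the hole is a grading in which the
$(k+1)$-st magnitude homology is non-zero.

There are three applications. First, a finite-dimensional space of this
kind with trivial magnitude homology is contractible. Second, no metric
on a closed surface has trivial magnitude homology. Third, the magnitude
homology of a compact geodesic space can begin in any degree $\geq 2$,
and the range in our theorem is optimal.
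\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Magnitude homology was introduced by Hepworth and Willerton \cite{HW}
for graphs, and by Leinster and Shulman \cite{LS} for metric spaces.
The group $H_n^{\Sigma,\ell}(X)$ is built from finite sequences of points
and from the cases of equality in the triangle inequality. Its
definition makes no use of the topology of $X$. Nevertheless, if $X$ is
proper, then $H_1^{\Sigma,\ell}(X)=0$ for all $\ell>0$ exactly when $X$ is
geodesic \cite[\S 7]{LS}. This is a reformulation of a theorem of Menger.
Leinster and Shulman asked for the geometric meaning of the higher
groups \cite[\S 8]{LS}.

Kaneta and Yoshinaga \cite{KY} approached this question through the order
complexes of interval posets. They proved that the groups of positive
degree vanish for convex subsets of $\R^N$ (see also Jubin \cite{Jub}),
and that they record the diameter of a hole. Vanishing is now known for
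CAT$(0)$ spaces \cite{Asa1}, Menger convex median spaces \cite{BK} and
uniquely geodesic spaces \cite{Gom}. Asao \cite{Asa1} obtained classes of
degree $2$ from closed geodesics. Gomi \cite{Gom} described degrees $2$ and
$3$ for all geodesic spaces, and all degrees when geodesics do not branch.
These results pass from geometry to magnitude homology.

Our aim is to go in the opposite direction, and to show that magnitude
homology controls the topology of the space in every dimension.
We say that $X$ has \emph{convex intervals} if every point between two
points of a closed interval $[a,b]$ again lies in $[a,b]$. This holds for
all subsets of $L^1$, all hypermetric spaces and all geodetic spaces
(Example \ref{ex:convex}). We regard a non-zero \v{C}ech class
$\alpha\in\cH^k(X;G)$ as a $k$-dimensional hole, whose diameter is
\begin{equation}
\delta(\alpha):=\inf\{\diam D\mid D\subset X\text{ is compact and }
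\alpha|_D\neq0\}.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $X$ be a proper metric space with convex intervals, and let
$k\geq1$. Assume that $H_n^{\Sigma,\ell}(X)=0$ for $1\leq n\leq k$ and all
$\ell>0$.
\begin{itemize}
\item[(1)]
The space $X$ and all its open balls are $(k-1)$-connected.
\item[(2)]
Suppose that $X$ is compact. Let $G$ be an abelian group and
$0\neq\alpha\in\cH^k(X;G)$. Then $\alpha$ is non-zero on a closed interval
$C$ of diameter $\delta(\alpha)$ which is antipodal
(Definition \ref{def:antipodal}) and weakly homotopy equivalent to $S^k$.
Moreover, $\Z^{\oplus C}$ is a direct summand of
$H_{k+1}^{\Sigma,\delta(\alpha)}(X)$.
\end{itemize}
\end{theorem}

Thus the magnitude homology in degree $k+1$ obstructs the filling of
$k$-spheres, as the one in degree $1$ obstructs the joining of points.
For the circle of radius $r$, the summand in (2) agrees with the
computation $H_2^{\Sigma,\pi r}(S^1)\simeq\Z^{\oplus S^1}$ of
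\cite[\S 5.4]{KY}.

For graphs, magnitude homology controls path homology through the
filtration by length \cite{Asa2}; see \cite{IM} for the fundamental group.
That argument needs the lengths to be well ordered, and it has no formal
extension to our situation. Indeed, every open subset of $\R^N$ has trivial
magnitude homology \cite[Corollary 5.3]{KY}, whatever its topology.
(The blurred theory of \cite{Ott} does recover Vietoris homology, but it
is a different invariant.) The difficulty is that the order complex of an
interval forgets the topology of the interval. We overcome it by finding
a symmetry. The proof has three steps.
\begin{itemize}
\item[1.]
If a ball has a non-trivial homotopy group, then some closed interval has
non-trivial \v{C}ech cohomology. (\S\ref{sec:balls})
\item[2.]
A shortest interval carrying a class of the lowest possible degree is an
antipodal sphere. (\S\ref{sec:shortest}, \S\ref{sec:type})
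\item[3.]
The antipodal map acts on the interval poset, and a Borsuk--Ulam argument
produces homology in its order complex. (\S\ref{sec:order})
\end{itemize}

The last section contains the applications.

First, in \S\ref{sec:trivial}, we show that a finite-dimensional proper
space with convex intervals and trivial magnitude homology is
contractible. For a closed subset of a finite-dimensional linear subspace
of $L^1$, vanishing in degree $1$ already suffices.

Second, in \S\ref{sec:low}, we remove the convexity assumption in low
degrees. A proper space whose magnitude homology vanishes in degrees $1$
and $2$ is simply connected, and every metric on a closed surface has
non-zero magnitude homology in degree $1$, $2$ or $3$. We do not know
whether convexity can be removed from Theorem \ref{thm:main} (1) for
$k\geq3$.

Third, in \S\ref{sec:sharp}, we give for each $k$ a compact subset of
$L^1$ which satisfies the assumption of Theorem \ref{thm:main} and is not
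$k$-connected. Its magnitude homology begins in degree $k+1$.

Antipodal subspaces have finite predecessors. They are the obstructions in
Lawrence's characterization of lopsided sets \cite{Law}, and they govern
the intervals \cite{EW} and the magnitude homology \cite{KL,Koi} of tope
graphs. In our setting no arrangement is given, and both the sphere and
its symmetry have to be extracted from a cohomology class.

\section{Definitions and basic facts}

\subsection{Intervals in metric spaces}

Let $(X,d)$ be a non-empty metric space. It is \emph{proper} if its closed
bounded subsets are compact. A \emph{geodesic} is a path
$\gamma\colon[0,1]\to X$ with
$d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$, and $X$ is
\emph{geodesic} if any two points are joined by one. We write $B(a,r)$ for
the open ball, and put $B(a,\infty)=X$. The \emph{closed interval} from
$a$ to $b$ is
\[
[a,b]:=\{x\in X\mid d(a,x)+d(x,b)=d(a,b)\}.
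\]
Its \emph{length} is $d(a,b)$. It is partially ordered by
\[
x\leq y\Longleftrightarrow d(a,x)+d(x,y)=d(a,y).
\]
For $a\neq b$, the subposet $I_X(a,b):=[a,b]\smallsetminus\{a,b\}$ is the
\emph{interval poset} of \cite{KY}.

\begin{proposition}
\label{prop:easy}
Let $x,y\in[a,b]$.
\begin{itemize}
\item[(1)] If $x\leq y$, then $[x,y]\subset[a,b]$.
\item[(2)] We have $d(x,y)\leq d(a,b)$, and equality implies
$a,b\in[x,y]$. In particular, $\diam[a,b]=d(a,b)$.
\item[(3)] If $X$ is proper, then $[a,b]$ is compact, and each
neighbourhood of $[a,b]$ contains $[a',b']$ for all $(a',b')$ close to
$(a,b)$.
\end{itemize}
\end{proposition}

\begin{proof}
The triangle inequality gives (1). For (2), add the inequalities
$d(x,y)\leq d(x,a)+d(a,y)$ and $d(x,y)\leq d(x,b)+d(b,y)$. For (3), note
that intervals are closed and bounded. If $a_i\to a$, $b_i\to b$ and
$z_i\in[a_i,b_i]$, then a subsequence of $(z_i)$ converges to a point of
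$[a,b]$.
\end{proof}

\begin{definition}
A subset $Y\subset X$ is \emph{convex} if $[x,y]\subset Y$ for all
$x,y\in Y$. We say that $X$ has \emph{convex intervals} if every closed
interval is convex.
\end{definition}

The closed intervals and interval posets of a convex subspace are the same
as those computed in $X$. The property of having convex intervals passes
to every subspace, convex or not.

\begin{example}
\label{ex:convex}
The following spaces have convex intervals.
\begin{itemize}
\item[(1)]
Subsets of $L^1$. Indeed, $h\in[f,g]$ means that $h$ lies between $f$ and
$g$ almost everywhere.
\item[(2)]
More generally, spaces satisfying the pentagonal inequality
\[
d(x,y)+d(a,b)+d(a,z)+d(b,z)\leq
\sum_{u\in\{x,y\}}\ \sum_{v\in\{a,b,z\}}d(u,v),
\]
such as hypermetric spaces \cite{DL}. For $x,y\in[a,b]$ and $z\in[x,y]$, it
reduces to $d(a,z)+d(z,b)\leq d(a,b)$.
\item[(3)]
Geodetic spaces, whose intervals are by definition totally ordered.
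This follows from Proposition \ref{prop:easy} (1).
\end{itemize}
\end{example}

\subsection{Magnitude homology and interval posets}

Let $B_n^\ell(X)$ be the free abelian group on the tuples
$(x_0,\dots,x_n)$ with $x_{i-1}\neq x_i$ and
$\sum_i d(x_{i-1},x_i)=\ell$. The boundary of such a tuple is the sum of
$(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_n)$ over those $0<i<n$ for which
$x_i\in[x_{i-1},x_{i+1}]$. The homology of this complex is the
\emph{magnitude homology} $H_n^{\Sigma,\ell}(X)$. We call it
\emph{trivial} if it vanishes for all $n>0$.

For a poset $P$, let $\Delta(P)$ be the simplicial complex of its finite
chains, and let $\rH_n(P)$ be the reduced integral homology of
$\Delta(P)$. Thus $\rH_{-1}(P)\neq0$ exactly when $P$ is empty. The
complex $B_\bullet^\ell(X)$ splits according to the end points $(a,b)$ of
a tuple. When $d(a,b)=\ell$, the summand is the reduced chain complex of
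$\Delta(I_X(a,b))$ shifted by $2$. This gives the following.

\begin{proposition}[{\cite[\S4.3 and proof of Theorem 5.11]{KY}}]
\label{prop:KY}
For $\ell>0$, the group
\[
\bigoplus_{(a,b)\in X^2,\ d(a,b)=\ell}\rH_{n-2}(I_X(a,b))
\]
is a direct summand of $H_n^{\Sigma,\ell}(X)$.
\end{proposition}

\begin{definition}
We say that $X$ satisfies $(V_k)$ if $H_n^{\Sigma,\ell}(X)=0$ for
$1\leq n\leq k$ and all $\ell>0$.
\end{definition}

We will use $(V_k)$ only through its consequence
\begin{equation}
\label{eq:V}
\rH_j(I_X(a,b))=0\quad\text{for all }a\neq b\text{ and }j\leq k-2.
\end{equation}
Menger's theorem \cite[Theorem 2.6.2]{Pap} states that a proper space is
geodesic if all its interval posets are non-empty. In a geodesic space,
every finite chain of $[a,b]$ lies on a geodesic from $a$ to $b$. In
particular, $[a,b]$ is path connected.

\subsection{\v{C}ech cohomology}

We write $\cH^*(Y;G)$ for \v{C}ech cohomology with coefficients in an
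abelian group $G$, and $H_*(Y)$ for integral singular homology. A
non-empty compact space is \emph{$n$-acyclic} if its reduced \v{C}ech
cohomology vanishes in degrees $\leq n$ for every $G$. It is
\emph{acyclic} if this holds for all $n$.

We use the following standard facts \cite{Bre,Spa}. A class which vanishes
on a closed subset vanishes on a neighbourhood of it. If classes
$\beta_1,\dots,\beta_m$ vanish on open sets $U_1,\dots,U_m$ respectively,
then their product vanishes on $\bigcup U_i$. The K\"unneth and universal
coefficient formulas hold for compact spaces. A closed subset
$D\subsetneq S^k$ has no cohomology in degrees $\geq k$, where $k\geq1$.

The next two lemmas are also standard. The first is a form of the
Vietoris--Begle theorem.

\begin{lemma}
\label{lem:VB}
Let $k\geq1$, and let $p\colon R\to Y$ be a continuous surjection of
compact Hausdorff spaces with $(k-1)$-acyclic fibres. Then
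$p^*\colon\cH^k(Y;G)\to\cH^k(R;G)$ is injective, and its image consists of
the classes which vanish on every fibre.
\end{lemma}

\begin{proof}
The stalks of the higher direct image $R^jp_*G$ are the groups
$\cH^j(p^{-1}(y);G)$. Hence $p_*G=G$ and $R^jp_*G=0$ for $0<j<k$. The Leray
spectral sequence \cite[Chapter IV]{Bre} gives an exact sequence
$0\to\cH^k(Y;G)\to\cH^k(R;G)\to\Gamma(Y,R^kp_*G)$.
\end{proof}

A \emph{$k$-sphere in $Y$} is a continuous map $\zeta\colon S^k\to Y$. Its
diameter is that of its image. If $Y$ is $(k-1)$-connected, then every
element of $H_k(Y)$ is the class $[\zeta]$ of a $k$-sphere.

\begin{lemma}
\label{lem:compare}
Let $k\geq1$. Let $Y$ be a $(k-1)$-connected metric space in which all
sufficiently small open balls around each point are $(k-1)$-connected.
Then evaluation on spheres identifies $\cH^k(Y;G)$ with the group of
homomorphisms $h\colon H_k(Y)\to G$ such that every point has a
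neighbourhood whose $k$-spheres are all killed by $h$. If $Y$ is compact,
the image of any such $h$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\mathcal H^j$ be the sheaf associated with
$U\mapsto H^j_{\mathrm{sing}}(U;G)$. Then $\mathcal H^0=G$ and
$\mathcal H^j=0$ for $0<j<k$. The spectral sequence
$H^i(Y;\mathcal H^j)\Rightarrow H^{i+j}_{\mathrm{sing}}(Y;G)$ of the sheaf
of singular cochains \cite[Chapters III and IV]{Bre} gives an exact
sequence
\[
0\longrightarrow\cH^k(Y;G)\longrightarrow
\operatorname{Hom}(H_k(Y),G)\longrightarrow\Gamma(Y,\mathcal H^k).
\]
This is the first assertion. If $Y$ is compact, a \v{C}ech class is
represented by a cocycle on a finite cover. It therefore comes from a
finitely generated subgroup of $G$, which contains the image of $h$.
\end{proof}

\section{From intervals to balls}
\label{sec:balls}

In this section $X$ is a proper geodesic space. Its intervals need not be
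convex.

\subsection{Maps joined by intervals}

Geodesics cannot in general be chosen continuously. Following the method
of Eilenberg and Montgomery \cite{EM} for set-valued maps, we use whole
intervals in place of a homotopy.

\begin{lemma}
\label{lem:join}
Let $k\geq1$, $S\subset X$ and $\alpha\in\cH^k(S;G)$. Let
$f,g\colon Y\to S$ be continuous maps from a compact metric space. Suppose
that for each $y\in Y$ the interval $[f(y),g(y)]$ is contained in $S$ and
is $(k-1)$-acyclic, and that $\alpha$ vanishes on it. Then
$f^*\alpha=g^*\alpha$.
\end{lemma}

\begin{proof}
The set $R=\{(y,x)\in Y\times X\mid x\in[f(y),g(y)]\}$ is compact. Let
$p\colon R\to Y$ and $q\colon R\to S$ be the projections. By Lemma
\ref{lem:VB}, $q^*\alpha=p^*\beta$ for some $\beta$. Pulling back along the
sections $y\mapsto(y,f(y))$ and $y\mapsto(y,g(y))$ of $p$, we obtain
$f^*\alpha=\beta=g^*\alpha$.
\end{proof}

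\subsection{Coverings}

The fundamental group is handled by a version of the classical shortest
loop argument (compare \cite{SW,Asa1}).

\begin{lemma}
\label{lem:cover}
Let $a\in S\subset X$, and suppose that $[a,y]\subset S$ for all $y\in S$.
Let $\widetilde S\to S$ be a principal bundle with discrete structure group
which has no continuous section. Then there are $y\in S$ and $a'<b'$ in
$[a,y]$ such that
\[
\rH_0(I_X(a',b'))\neq0\quad\text{and}\quad\cH^1([a',b'];\Z)\neq0.
\]
\end{lemma}

\begin{proof}
We use two facts. A bounded sequence of geodesics has a subsequence
converging uniformly to a geodesic. The terminal point of the lift of a
path in $S$ depends continuously on the path and on the initial point.

A \emph{bigon} is a pair of geodesics in $S$ with the same initial point
and the same terminal point. Call it \emph{essential} if its two lifts from
a common point end at different points. Suppose that no bigon starting at
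$a$ is essential. Then lifting the geodesics from $a$, with a fixed initial
point, defines a section. By the two facts this section is continuous,
contrary to the assumption. So there is an essential bigon from $a$ to some
$y\in S$.

The essential bigons with end points $a'\leq b'$ in $[a,y]$ form a
non-empty compact set. Choose one, $(\gamma,\gamma')$, for which
$\ell=d(a',b')$ is minimal. Then $\ell>0$. Fix a lift of $a'$. For
$x\in I_X(a',b')$, let $e(x)$ be the terminal point of the lift of a
geodesic from $a'$ to $b'$ through $x$. By minimality, no bigon from $a'$
to $x$ or from $x$ to $b'$ is essential. Hence $e(x)$ is well defined.

The function $e$ takes different values on $\gamma$ and on $\gamma'$. It
takes equal values at comparable points, since these lie on a common
geodesic. Therefore $\Delta(I_X(a',b'))$ is disconnected. By the two facts,
$e$ is also locally constant for the metric topology. Define
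$[a',b']\to\R/2\ell\Z$ by $x\mapsto\pm d(a',x)$, with the sign $+$ exactly
where $e$ has the same value as on $\gamma$. (The sign is irrelevant at
$a'$ and $b'$.) This map is continuous and has degree one on the loop formed
by $\gamma$ and $\gamma'$. Thus $\cH^1([a',b'];\Z)\neq0$.
\end{proof}

\subsection{Filling spheres}

The second half of the next proof is a shrinking argument of the kind
introduced by Hurewicz \cite{Hur}.

\begin{theorem}
\label{thm:fill}
Let $n\geq0$ and $0<\rho\leq\infty$. Suppose that every closed interval of
length less than $\rho$ is $n$-acyclic. Then every open ball of radius at
most $\rho$ is $n$-connected.
\end{theorem}

\begin{proof}
We use induction on $n$. Balls in a geodesic space are path connected.
Let $n\geq1$, and assume that the balls of radius at most $\rho$ are
$(n-1)$-connected. We first prove the following.
\begin{itemize}
\item[$(*)$]
Let $B=B(a,r)$ with $r\leq\rho$, and let $\varepsilon>0$. Then $\pi_n(B)$
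is generated by $n$-spheres of diameter less than $\varepsilon$, joined to
the base point by arbitrary paths.
\end{itemize}

Let $n=1$. These loops generate a normal subgroup, which corresponds to a
connected regular covering of $B$ \cite[Theorem 2.5.13]{Spa}. If the
subgroup were proper, the covering would have no section. Lemma
\ref{lem:cover} would then give an interval of length less than $\rho$
which is not $1$-acyclic.

Let $n\geq2$, and let $A$ be the quotient of $H_n(B)\simeq\pi_n(B)$ by the
subgroup generated by the spheres of diameter less than $\varepsilon$. By
Lemma \ref{lem:compare}, the quotient map is a class $\tau\in\cH^n(B;A)$.
Apply Lemma \ref{lem:join} to a sphere $\zeta$ in $B$ and the constant map
with value $a$. We get $\zeta^*\tau=0$. Hence $A=0$, and $(*)$ is proved.

Now let $\zeta$ be an $n$-sphere in $B(a,r)$, where we may assume
$r<\infty$. It lies in $B(a,r')$ for some $r'<r$. Choose $\varepsilon_i>0$
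such that the tails $\eta_i=\varepsilon_i+\varepsilon_{i+1}+\cdots$ satisfy
$\eta_1<r-r'$. By $(*)$, there are finitely many disjoint closed discs in the
interior of $D^{n+1}$, the \emph{holes of generation $1$}, with the following
property. The map $\zeta$ extends to the complement of their interiors,
with values in $B(a,r')$, and the boundary of each hole is mapped to a set of
diameter less than $\varepsilon_1$.

Let $E$ be a hole of generation $i$, and choose a point $x_E$ in the image
of $\partial E$. This image lies in $B(x_E,\varepsilon_i)$. By $(*)$ for this
ball, the map extends with values in $B(x_E,\varepsilon_i)$ over $E$, except
for the interiors of finitely many holes of generation $i+1$. These lie in
the interior of $E$, and their boundaries are mapped to sets of diameter less
than $\varepsilon_{i+1}$. Continue for all $i$. Every value assigned inside a
hole $E$ of generation $i$ is within $\eta_i$ of $x_E$.

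A point which never receives a value lies in a nested sequence of holes
$E_1\supset E_2\supset\cdots$. Send it to $\lim x_{E_i}$, which exists
because $X$ is complete. The resulting map is continuous at such a point,
since the neighbourhood $E_i$ is mapped to within $\eta_i$ of $x_{E_i}$. Near
any other point, the map is defined after finitely many steps. We obtain a
continuous extension $D^{n+1}\to B(a,r)$ of $\zeta$.
\end{proof}

\section{Antipodal spheres}

\subsection{The shortest interval carrying a class}
\label{sec:shortest}

\begin{definition}
\label{def:antipodal}
A metric space $C$ with at least two points is \emph{antipodal} if for each
$x\in C$ there is a point $Tx\in C$ with $[x,Tx]=C$.
\end{definition}

Put $\ell=\diam C$. Then $d(x,Tx)=\ell$ by Proposition \ref{prop:easy} (2),
and so
\begin{equation}
\label{eq:anti}
d(Tx,y)=\ell-d(x,y)\qquad(x,y\in C).
\end{equation}
It follows that $Tx$ is the only point at distance $\ell$ from $x$, that $T$
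is an isometric involution without fixed points, and that $T$ reverses the
order of $[a,Ta]$ for every $a$. We call an interval of $C$ \emph{short} if
its length is less than $\ell$.

\begin{definition}
\label{def:sphere}
Let $k\geq1$. A compact antipodal space $C$ is an \emph{antipodal
$k$-sphere} if
\begin{itemize}
\item[(i)] every closed interval of $C$ is $(k-1)$-acyclic, and
\item[(ii)] for some $G$, there is a non-zero class in $\cH^k(C;G)$ which
vanishes on every short interval.
\end{itemize}
\end{definition}

The name will be justified by Theorem \ref{thm:type}.

\begin{proposition}
\label{prop:shortest}
Let $X$ be a compact metric space with convex intervals. Let $k\geq1$, and
suppose that all closed intervals are $(k-1)$-acyclic. Let
$0\neq\alpha\in\cH^k(X;G)$. Then $\alpha$ is non-zero on a closed interval of
diameter $\delta(\alpha)$ which is an antipodal $k$-sphere.
\end{proposition}

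\begin{proof}
The intervals are connected, so $X$ is geodesic by Menger's theorem. Put
\[
W=\{(x,y)\in X^2\mid\alpha|_{[x,y]}\neq0\}.
\]
Apply Lemma \ref{lem:join} to an inclusion map and a constant map. We obtain
the following.
\begin{itemize}
\item[$(**)$]
If $D\subset X$ is compact, $\alpha|_D\neq0$ and $x\in D$, then $(x,y)\in W$
for some $y\in D$.
\end{itemize}
In particular $W\neq\emptyset$. If $\alpha$ vanishes on $[x,y]$, it vanishes
on a neighbourhood of $[x,y]$. Hence $W$ is closed by Proposition
\ref{prop:easy} (3). Choose $(a,b)\in W$ for which $\ell=d(a,b)$ is minimal,
and put $C=[a,b]$. Then $\ell>0$ because $k\geq1$, and
$\delta(\alpha)=\ell=\diam C$ by $(**)$.

Let $x\in C$. By $(**)$ there is $y\in C$ with $(x,y)\in W$, and so
$d(x,y)\geq\ell$. Proposition \ref{prop:easy} (2) gives $a,b\in[x,y]$. Since
both intervals are convex, $[x,y]=C$. Thus $C$ is antipodal. Condition (i)
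holds because $C$ is convex, and (ii) holds by the minimality of $\ell$.
\end{proof}

\subsection{The homotopy type of an antipodal sphere}
\label{sec:type}

Let $C$ be an antipodal $k$-sphere of diameter $\ell$. We do not assume that
its intervals are convex. By Menger's theorem $C$ is geodesic. By Theorem
\ref{thm:fill}, $C$ and its open balls are $(k-1)$-connected, so Lemma
\ref{lem:compare} applies to them.

The next lemma uses the class $\alpha\times1-1\times\alpha$ in the same way as
Farber's zero-divisor bound for topological complexity \cite{Far}.

\begin{lemma}
\label{lem:inject}
Let $F$ be a field, and let $\alpha\in\cH^k(C;F)$ vanish on all short
intervals. Let $\zeta\colon S^k\to C$ satisfy $\zeta^*\alpha\neq0$.
\begin{itemize}
\item[(1)] The reduced cohomology of $C$ over $F$ is spanned by $\alpha$.
\item[(2)] If $D\subsetneq C$ is closed, then $\cH^j(D;F)=0$ for $j\geq k$.
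\end{itemize}
\end{lemma}

\begin{proof}
Put $\xi=T\circ\zeta$. We claim that
\begin{equation}
\label{eq:inject}
\xi^*\colon\cH^j(D;F)\longrightarrow\cH^j(\xi^{-1}(D);F)
\end{equation}
is injective for every closed $D\subset C$ and every $j\geq0$. On
$D\times S^k$, consider the closed subset and the class
\[
\Gamma=\{(x,s)\mid x=\xi(s)\},\qquad
\theta=\alpha|_D\times1-1\times\zeta^*\alpha.
\]
If $(x,s)\notin\Gamma$, then $[x,\zeta(s)]$ is short. By Lemma
\ref{lem:join}, $\theta$ vanishes on each compact set disjoint from $\Gamma$.

Let $\beta$ be in the kernel of \eqref{eq:inject}. The second projection
identifies $\Gamma$ with $\xi^{-1}(D)$, and the first projection then becomes
$\xi$. Hence $\beta\times1$ vanishes on $\Gamma$, and so on an open set
$U\supset\Gamma$. The class $\theta$ vanishes on the complement of $U$, and
so on a neighbourhood of that complement. Therefore
\[
0=(\beta\times1)\,\theta
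=(\beta\cdot\alpha|_D)\times1-\beta\times\zeta^*\alpha.
\]
The two terms lie in different summands of the K\"unneth decomposition. Since
$\zeta^*\alpha\neq0$, we get $\beta=0$. This proves the claim.

Taking $D=C$ gives (1). Taking $D$ to be a point and $j=0$ shows that $\xi$
is surjective. So $D\neq C$ implies $\xi^{-1}(D)\neq S^k$, and (2) follows.
\end{proof}

The Borsuk--Ulam argument requires a class modulo $2$, whereas the
coefficients in Definition \ref{def:sphere} are arbitrary. The next theorem
shows that they play no role.

\begin{theorem}
\label{thm:type}
Let $C$ be an antipodal $k$-sphere.
\begin{itemize}
\item[(1)] There is $\lambda\in\cH^k(C;\Z)$ whose image is a basis of the
reduced cohomology of $C$ over every field.
\item[(2)] Every short interval of $C$ is acyclic.
\item[(3)] The space $C$ is weakly homotopy equivalent to $S^k$.
\end{itemize}
\end{theorem}

\begin{proof}
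(1) Let $\alpha\in\cH^k(C;G)$ be as in Definition \ref{def:sphere}. By Lemma
\ref{lem:compare}, it is a homomorphism $H_k(C)\to G$ whose image $G'$ is
non-zero and finitely generated, and it comes from a class
$\alpha'\in\cH^k(C;G')$. For a $(k-1)$-acyclic space $J$, the map
$\cH^k(J;G')\to\cH^k(J;G)$ is injective. Hence $\alpha'$ also vanishes on
short intervals. Choose a prime $p$ and a surjection $G'\to\F_p$. The image
$\alpha_1\in\cH^k(C;\F_p)$ of $\alpha'$ is non-zero on some sphere. Lemma
\ref{lem:inject} gives
\[
\cH^{k+1}(C;\F_p)=0,\qquad
\cH^k(D;\F_p)=0\quad\text{for closed }D\subsetneq C.
\]
Consider the coefficient sequences $0\to\F_p\to\Z/p^{r+1}\to\Z/p^r\to0$. By
the first equality, $\alpha_1$ lifts to a class $\alpha_r\in\cH^k(C;\Z/p^r)$
for every $r$. By the second, $\cH^k(D;\Z/p^r)=0$ for every closed
$D\subsetneq C$.

Let $A$ be the quotient of $H_k(C)$ by the subgroup generated by the
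non-surjective spheres. Then $\alpha_r$ defines a homomorphism $A\to\Z/p^r$.
It is onto, because it is non-zero modulo $p$. On the other hand, $A$ is
finitely generated, by Lemma \ref{lem:compare} applied to the quotient map.
Thus $A$ is an infinite finitely generated abelian group, and there is a
surjection $A\to\Z$. Let $\lambda\in\cH^k(C;\Z)$ be the corresponding class,
and let $\zeta$ be a sphere on which it takes the value $1$.

No sphere in the ball $B(x,\ell)=C\smallsetminus\{Tx\}$ is onto $C$. By Lemma
\ref{lem:compare}, $\lambda$ vanishes on this ball, and hence on every short
interval $[x,y]$. So Lemma \ref{lem:inject} applies to $\zeta$ and the image
of $\lambda$ over any field. This proves (1).

(2) By Definition \ref{def:sphere} (i) and Lemma \ref{lem:inject} (2), a short
interval has no reduced cohomology over any field. Its reduced integral
cohomology is therefore a torsion group on which every prime acts
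invertibly, and so it is zero. The universal coefficient formula gives (2).

(3) Let $k=1$, and let $\gamma$ be a geodesic from $a$ to $Ta$. By
\eqref{eq:anti}, $\gamma$ and $T\gamma$ form an isometrically embedded circle
of length $2\ell$. By Lemma \ref{lem:inject} (2), this circle is all of $C$.

Let $k\geq2$. By (2) and Theorem \ref{thm:fill}, the open balls of radius at
most $\ell$ are weakly contractible. Hence the \v{C}ech and singular
cohomology of $C$ agree. By (1), $\zeta$ induces an isomorphism on cohomology
over every field, and so on integral homology. Since $C$ is simply connected,
$\zeta$ is a weak homotopy equivalence.
\end{proof}

\subsection{The order complex between antipodal points}
\label{sec:order}

We now return to the interval poset, using Yang's cohomological form of the
Borsuk--Ulam theorem \cite{Yan}. A free involution $T$ on a paracompact space
$Y$ has a characteristic class $w\in\cH^1(Y/T;\F_2)$. The Gysin sequence of
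the double covering contains the exact sequence
\begin{equation}
\label{eq:gysin}
\cH^j(Y;\F_2)\xrightarrow{\ \tr\ }\cH^j(Y/T;\F_2)
\xrightarrow{\ w\cdot\ }\cH^{j+1}(Y/T;\F_2).
\end{equation}
It is natural for equivariant maps, and $\tr(1)=0$.

\begin{theorem}
\label{thm:order}
Let $C$ be an antipodal $k$-sphere and $a\in C$. Suppose that
$\rH_j(I_C(a,Ta))=0$ for $j\leq k-2$. Then $\Z$ is a direct summand of
$\rH_{k-1}(I_C(a,Ta))$.
\end{theorem}

\begin{proof}
Let $L$ be the geometric realization of the complex of those finite chains of
$[a,Ta]$ which do not contain both $a$ and $Ta$. It is the suspension of
$\Delta(I_C(a,Ta))$. Hence
\begin{equation}
\label{eq:L}
\rH_j(L)=0\quad(j\leq k-1),\qquad H_k(L)\simeq\rH_{k-1}(I_C(a,Ta)).
\end{equation}
It is enough to construct a non-zero homomorphism $\varphi\colon H_k(L)\to\Z$.

Since $T$ reverses the order, it acts simplicially on $L$. Any two vertices
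of a simplex of $L$ are at distance less than $\ell=\diam C$. So no simplex
contains both $x$ and $Tx$, and the action is free.

For $u\in L$, let $\sigma(u)$ be the chain consisting of the vertices at which
the barycentric coordinate of $u$ is largest. Put
\[
J(u)=[\min\sigma(u),\max\sigma(u)]\subset C.
\]
This interval is short, hence acyclic by Theorem \ref{thm:type} (2). Also
$J(Tu)=TJ(u)$. Let $K\subset L$ be a finite $T$-invariant subcomplex. If
$u'\in K$ is close to $u\in K$, then $\sigma(u')\subset\sigma(u)$, and so
$J(u')\subset J(u)$ by Proposition \ref{prop:easy} (1). Therefore
\[
R_K=\{(u,x)\in K\times C\mid x\in J(u)\}
\]
is compact. It has equivariant projections
\[
K\xleftarrow{\ p\ }R_K\xrightarrow{\ q\ }C.
\]
Both $p$ and the induced map $R_K/T\to K/T$ have acyclic fibres. Let $\lambda$
be as in Theorem \ref{thm:type}. By Lemma \ref{lem:VB}, there is a unique
$\lambda_K\in\cH^k(K;\Z)$ with $p^*\lambda_K=q^*\lambda$. By uniqueness, these
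classes are compatible with inclusions $K\subset K'$. So they define a
homomorphism $\varphi\colon H_k(L)\to\Z$.

Suppose that $\varphi=0$. We denote reduction modulo $2$ by a bar. By
\eqref{eq:L}, every class in $H_k(L;\F_2)$ is the reduction of an integral
class. Hence $\overline{\lambda}_K$ vanishes on all cycles of $K$ modulo $2$.
Thus $\overline{\lambda}_K=0$, and
\begin{equation}
\label{eq:zero}
q^*\overline{\lambda}=0\ \text{ in }\cH^k(R_K;\F_2)\quad\text{for every }K.
\end{equation}

Apply \eqref{eq:gysin} to $C$. By Theorem \ref{thm:type} (1), multiplication
by $w$ is injective on $\cH^j(C/T;\F_2)$ for $j>k$. The class $w$ is
nilpotent, because $C/T$ is covered by finitely many open sets over which the
covering is trivial. Hence $w^{k+1}=0$ on $C/T$. It follows that
$w^k=\tr(\beta)$ for some $\beta\in\cH^k(C;\F_2)=\{0,\overline{\lambda}\}$.
By \eqref{eq:zero} and naturality, $w^k=0$ on $R_K/T$. By Lemma \ref{lem:VB},
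$w^k=0$ on $K/T$. Every cycle of $L/T$ lies in some $K/T$, so $w^k=0$ on
$L/T$.

On the other hand, \eqref{eq:gysin} and \eqref{eq:L} show that multiplication
by $w$ is injective on $\cH^j(L/T;\F_2)$ for $0\leq j\leq k-1$. Thus
$w^k\neq0$ on $L/T$. This contradiction proves that $\varphi\neq0$.
\end{proof}

\begin{remark}
The assumption on the lower homology is needed. The round sphere $S^k$ is an
antipodal $k$-sphere. Its interval poset between antipodal points is a
disjoint union of totally ordered sets, and has reduced homology only in
degree $0$.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show, by induction on $k$, that $(V_k)$ forces all closed intervals
of $X$ to be $(k-1)$-acyclic. For $k=1$ this follows from \eqref{eq:V} and
Menger's theorem.

Let $k\geq2$. By induction, all closed intervals are $(k-2)$-acyclic. Suppose
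that $\cH^{k-1}(Y;G)\neq0$ for some closed interval $Y$. Since $Y$ is compact
and convex, Proposition \ref{prop:shortest} applies to $Y$ in degree $k-1$. It
gives a closed interval $C$ which is an antipodal $(k-1)$-sphere. For
$a\in C$ we have $I_C(a,Ta)=I_X(a,Ta)$. By \eqref{eq:V}, this poset has no
reduced homology in degrees $\leq k-2$. This contradicts Theorem
\ref{thm:order}, and the induction is complete.

Now (1) follows from Theorem \ref{thm:fill} with $\rho=\infty$.

For (2), let $C$ be the interval given by Proposition \ref{prop:shortest}. It
is weakly homotopy equivalent to $S^k$ by Theorem \ref{thm:type}. By
\eqref{eq:V} and Theorem \ref{thm:order}, $\rH_{k-1}(I_X(a,Ta))$ has a direct
summand $\Z$ for every $a\in C$. The ordered pairs $(a,Ta)$ are distinct, and
$d(a,Ta)=\delta(\alpha)$. Proposition \ref{prop:KY} finishes the proof.
\end{proof}

\section{Applications and examples}

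\subsection{Spaces with trivial magnitude homology}
\label{sec:trivial}

A metrizable space of covering dimension at most $N$ which is $N$-connected
and locally $N$-connected is an absolute retract \cite[Chapter V]{Hu}. In
particular, it is contractible. Hence Theorem \ref{thm:main} (1) has the
following consequence.

\begin{corollary}
\label{cor:contractible}
Let $X$ be a proper metric space with convex intervals.
\begin{itemize}
\item[(1)] If the magnitude homology of $X$ is trivial, then $X$ and all its
open balls are weakly contractible.
\item[(2)] If $\dim X\leq N$ and $X$ satisfies $(V_{N+1})$, then $X$ is
contractible.
\end{itemize}
\end{corollary}

Properness cannot be weakened to local compactness, as the open subsets of
$\R^N$ show. Our arguments also give a statement in which magnitude homology
does not appear.

\begin{theorem}
\label{thm:dichotomy}
Let $X$ be a proper geodesic space with convex intervals. Then either $X$ and
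all its open balls are weakly contractible, or some closed interval of $X$ is
an antipodal $k$-sphere for some $k\geq1$.
\end{theorem}

\begin{proof}
If all closed intervals are acyclic, apply Theorem \ref{thm:fill}. Otherwise,
let $k\geq1$ be the least integer for which some closed interval is not
$k$-acyclic, and apply Proposition \ref{prop:shortest} to that interval.
\end{proof}

A closed subset of Euclidean space satisfying $(V_1)$ is convex \cite{LS}. For
the $\ell_1$-norm there are many more such sets, including the cube complexes
of lopsided sets \cite{BCDK}.

\begin{corollary}
Let $X$ be a closed subset of a finite-dimensional linear subspace $V$ of
$L^1$. If $H_1^{\Sigma,\ell}(X)=0$ for all $\ell>0$, then $X$ is contractible.
\end{corollary}

\begin{proof}
By Menger's theorem, Theorem \ref{thm:dichotomy} and \cite[Chapter V]{Hu}, it
suffices to exclude an antipodal sphere. By \eqref{eq:anti}, such a sphere
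contains an isometric circle $c\colon\R/2\ell\Z\to V$. Given $t$, choose a
linear functional $f$ of norm one with $f(c(t+\ell)-c(t))=\ell$. As
$f\circ c$ is $1$-Lipschitz, we have $f(c(s)-c(t))=|s-t|$ for
$|s-t|\leq\ell$. So the Lipschitz curve $c$ is nowhere differentiable, which is
impossible in finite dimensions.
\end{proof}

\subsection{Low degrees without convexity}
\label{sec:low}

\begin{theorem}
Let $X$ be any proper metric space satisfying $(V_2)$.
\begin{itemize}
\item[(1)] The space $X$ and all its open balls are simply connected.
\item[(2)] If $X$ is homeomorphic to a closed surface, then it is an antipodal
$2$-sphere, and $\Z^{\oplus X}$ is a direct summand of
$H_3^{\Sigma,\diam X}(X)$.
\end{itemize}
In particular, no metric inducing the topology of a closed surface has trivial
magnitude homology.
\end{theorem}

\begin{proof}
The space $X$ is geodesic, and its interval posets are connected by
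\eqref{eq:V}. The group $\cH^1([a,b];G)$ classifies principal $G$-bundles over
$[a,b]$. By Lemma \ref{lem:cover} with $S=[a,b]$, each of them has a section.
So all closed intervals are $1$-acyclic, and Theorem \ref{thm:fill} gives (1).

In (2), $X$ is homeomorphic to $S^2$ by (1). A generator of $\cH^2(X;\Z)$
vanishes on every closed subset other than $X$. Given $a\in X$, apply Lemma
\ref{lem:join} to the identity and the constant map with value $a$. It follows
that $[a,y]=X$ for some $y$. Thus $X$ is an antipodal $2$-sphere. Now apply
Theorem \ref{thm:order} and Proposition \ref{prop:KY}.
\end{proof}

\subsection{Spheres of sign functions}
\label{sec:sharp}

If geodesics do not branch, then $(V_2)$ already implies that the magnitude
homology is trivial \cite{Gom}. We show that for subsets of $L^1$ the
conditions $(V_k)$ are all different, and that Theorem \ref{thm:main} (1)
cannot be improved.

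Let $X_k\subset L^1[0,1]$ be the set of step functions with values $\pm1$ and
at most $k$ sign changes. This is the space that occurs in the theorem of Hobby
and Rice \cite{HR}.

We need a result of Koizumi. Let $\mathcal A$ be a central real hyperplane
arrangement of rank $r$. Its chambers form a metric space, in which the distance
is the number of separating hyperplanes. The magnitude chain complex of this
space splits according to the vector $m\in\Z_{\geq0}^{\mathcal A}$ which counts
how often a tuple crosses each hyperplane. By \cite[Theorems 3.1 and 3.2]{Koi},
the summand with $m\neq0$ has the following properties.
\begin{itemize}
\item[(a)] Its homology vanishes unless the support of $m$ is the set of all
hyperplanes containing some face of $\mathcal A$.
\item[(b)] If the support of $m$ is $\mathcal A$, its homology vanishes in
degrees less than $r$.
\end{itemize}

\begin{theorem}
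For each $k\geq1$, the space $X_k$ is compact, satisfies $(V_k)$, and is not
$k$-connected. Moreover, $H_{k+1}^{\Sigma,\ell}(X_k)\neq0$ for some $\ell>0$.
\end{theorem}

\begin{proof}
Identify $S^k$ with $\{t\in\R^{k+1}\mid\sum_i|t_i|=1\}$. Given $t$, cut $[0,1]$
into consecutive pieces of lengths $|t_0|,\dots,|t_k|$, and give the $i$-th
piece the sign of $t_i$. This defines an odd continuous surjection
$S^k\to X_k$. In particular, $X_k$ is compact.

For $f\in X_k$ there is a non-zero polynomial $P$ of degree at most $k$ with
$fP\geq0$. Hence the moments $\int_0^1f(s)s^i\,ds$, $0\leq i\leq k$, do not all
vanish. After normalization they give an odd map $X_k\to S^k$. The composite
$S^k\to X_k\to S^k$ has odd degree by Borsuk's theorem. Thus $\pi_k(X_k)\neq0$
and $\cH^k(X_k;\Z)\neq0$.

Let $z$ be a magnitude cycle of degree $n$, where $1\leq n\leq k$. Divide
$[0,1]$ into finitely many segments on which all functions occurring in $z$ are
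constant. Divide each segment further into $k+1$ cells, and choose a point $s_e$
inside each cell $e$. In the space of polynomials of degree at most $k$, let
$\mathcal A$ consist of the hyperplanes $\{P\mid P(s_e)=0\}$. Any $k+1$ of them
meet only in $0$, and $\mathcal A$ has rank $k+1$.

The chambers of $\mathcal A$ correspond to the sign sequences with at most $k$
changes, that is, to the elements of $X_k$ which are constant on each cell. This
bijection preserves betweenness in both directions. So it identifies the
magnitude chain complexes, summed over all gradings. Each tuple in $z$ changes
sign on a whole segment, and so crosses at least $k+1$ different hyperplanes.
The only face contained in that many hyperplanes is $\{0\}$. By (a) and (b), $z$
is a boundary. This proves $(V_k)$. The last assertion now follows from Theorem
\ref{thm:main} (2).
\end{proof}

\end{document}
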